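\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\inv}{^{-1}}
\newcommand{\nhc}{\lceil n/2\rceil}
\newcommand{\nhf}{\lfloor n/2\rfloor}
\newcommand{\tif}{\textup{if }}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{exa}[Def]{Example}
\newtheorem{rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\begin{document}

\title{On the isomorphism theorem for $q$-Schur algebras of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
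This paper gives a short proof of the theorem of Lai, Nakano and Xiang that, under an invertibility condition, the two-parameter $q$-Schur algebra of type B is a direct sum of tensor products of $q$-Schur algebras of type A. The isomorphism is restriction to the images of $d+1$ explicit polynomials in the Jucys--Murphy elements, and the proof consists of one identity for these elements, one common eigenvector and a dimension count. The Dipper--James Morita equivalence, on which the original proof rests, is not used. It is recovered as a corollary.
\end{abstract}

\maketitle

%=============================================
\section{Introduction}
%=============================================
\subsection{}
In the quantum Schur--Weyl duality of Jimbo \cite{Jim86}, the Hecke algebra $\cH_q(\Sigma_d)$ acts on the $d$th tensor power of an $n$-dimensional space $V$, and its centralizer is the $q$-Schur algebra $S^\A_q(n,d)$ of Dipper and James \cite{DJ89}. One more operator, acting on the first tensor factor, extends this action to the Hecke algebra $\cH^\B_{Q,q}(d)$ of type B. The centralizer then shrinks to the $q$-Schur algebra of type B (see \cite{Gr97, BKLW18, BWW18}):
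\[
\begin{array}{ccccc}
S^\A_q(n,d)&\curvearrowright&&\curvearrowleft&\cH_q(\Sigma_d)\\
\cup&&V^{\otimes d}&&\cap\\
S^\B_{Q,q}(n,d)&\curvearrowright&&\curvearrowleft&\cH^\B_{Q,q}(d)
\end{array}
\]
Lai, Nakano and Xiang \cite[Theorem~3.1.1]{LNX22} proved that
\begin{equation}\label{eq:intro}
S^\B_{Q,q}(n,d)\cong\bigoplus_{i=0}^d S^\A_q(\nhc,i)\otimes S^\A_q(\nhf,d-i)
\end{equation}
whenever $Q^{-2}+q^{2i}\neq0$ for all $|i|<d$. From this they deduced their results on cellularity, quasi-heredity, representation type and $1$-faithful covers.

\subsection{}
The purpose of this paper is to prove \eqref{eq:intro} directly, over any field and under the same hypothesis. Let $L_1,\dots,L_d$ be the Jucys--Murphy elements, and for $0\le a\le d$ put
\[
z_a=\prod_{i\le a}(L_i-Q\inv)\prod_{j>a}(L_j+Q)\prod_{i\le a<j}(L_j-q^2L_i)(L_j-q^{-2}L_i).
\]
We show that $V^{\otimes d}$ is generated over $\cH_q(\Sigma_d)$ by the subspaces $V^{\otimes d}z_a$, and that $V^{\otimes d}z_a$ is a quotient of a product of two tensor spaces of type A. These two spanning statements bound $\dim V^{\otimes d}$ from above by
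\[
\sum_{a=0}^d\binom da\nhf^{a}\nhc^{d-a}=n^d.
\]
Since the bound is attained, there are no further relations, and \eqref{eq:intro} follows.

The proof in \cite{LNX22} starts from the Morita equivalence theorem of Dipper and James \cite{DJ92} and the structure of their idempotents. It then uses eight lemmas to follow the action of the Dipper--James elements on tensors, by means of new bases and their leading terms. Here no idempotent is constructed and no leading term is computed. The only facts about Hecke algebras that we quote are the standard basis and the existence of the action on $V^{\otimes d}$.

\subsection{}
Several ingredients come from earlier work. The first product in $z_a$ is the element $u_a^-$ of \cite{DJ92}, and $z_a$ takes over the role of the elements $v_{a,b}$ and $e_{a,b}$ of that paper (see \cite{DR00, DM02} for Ariki--Koike algebras). The intertwiners of Section~\ref{sec:int} are classical \cite{Ro85, Lu89}, and so is the principle that separated eigenvalues allow a reduction to a parabolic subalgebra \cite{Lu89}. Using intertwiners to locate the spectrum of Jucys--Murphy elements is also a known technique; see Isaev and Ogievetsky \cite[\S2.4]{IO09}, and compare \cite{OP12}. We claim no novelty for Section~\ref{sec:pre}. Our contribution is the use of the polynomials $z_a$ together with the dimension count.

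Ariki \cite[Theorem~3.2]{A99} proved the analogue of \eqref{eq:intro} for the Sakamoto--Shoji tensor space \cite{SS99}, on which $T_0$ acts differently. Li and Zhu \cite{LZ19} gave explicit isomorphisms in the classical case, and Chen and Luo \cite{CL22} extended \eqref{eq:intro} to superalgebras. Munasinghe and Webster \cite{MW23} study $S^\B_{Q,q}(n,d)$ for arbitrary parameters as an idempotent truncation of a cyclotomic $q$-Schur algebra. None of these results is used below.

%=============================================
\section{Hecke algebras and $q$-Schur algebras}\label{sec:pre}
%=============================================
\subsection{Hecke algebras of type B}
Fix a field $K$, elements $q,Q\in K^\times$ and integers $n,d\geq1$, and write $\xi=q\inv-q$. The algebra $\cH=\cH^\B_{Q,q}(d)$ has generators $T_0,\dots,T_{d-1}$ and relations
\begin{gather*}
(T_0-Q\inv)(T_0+Q)=0,\qquad T_i^2=\xi T_i+1\quad(i\ge1),\\
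T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\geq1),\qquad T_iT_j=T_jT_i\quad(|i-j|>1).
\end{gather*}
For $0\le a\le d$ consider the subalgebras
\[
\cA=\langle T_1,\dots,T_{d-1}\rangle\cong\cH_q(\Sigma_d),\qquad
\cA_a=\langle T_i\mid i\neq0,a\rangle\cong\cH_q(\Sigma_a)\otimes\cH_q(\Sigma_{d-a}).
\]
The standard basis $\{T_w\}$ shows that $\dim\cH=2^dd!$ and $\dim\cA=d!$, and that $\cA$ is free of rank $\binom da$ over $\cA_a$ on either side (see \cite{GP00}). All modules are right modules.

\subsection{The tensor space}
We keep the conventions of \cite{LNX22}. Let $r=\nhf$, and let $I(n)=\{-r,\dots,r\}$, with $0$ removed if $n$ is even. Let $V$ have basis $\{v_i\mid i\in I(n)\}$, and write $v_\mu=v_{\mu_1}\otimes\dots\otimes v_{\mu_d}$ for $\mu\in I(n)^d$. Let $s_0$ change the sign of $\mu_1$, and let $s_t$ exchange $\mu_t$ and $\mu_{t+1}$ for $t\ge1$. Then $\cH$ acts on $V^{\otimes d}$ by
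\begin{equation}\label{eq:action}
v_\mu T_t=\begin{cases}
v_{\mu s_t}&\tif\mu_t<\mu_{t+1},\\
q\inv v_\mu&\tif\mu_t=\mu_{t+1},\\
v_{\mu s_t}+\xi v_\mu&\tif\mu_t>\mu_{t+1},
\end{cases}
\qquad
v_\mu T_0=\begin{cases}
v_{\mu s_0}&\tif\mu_1>0,\\
Q\inv v_\mu&\tif\mu_1=0,\\
v_{\mu s_0}+(Q\inv-Q)v_\mu&\tif\mu_1<0,
\end{cases}
\end{equation}
where $t\geq1$. The $q$-Schur algebras are
\[
S^\B_{Q,q}(n,d)=\End_{\cH}(V^{\otimes d}),\qquad S^\A_q(m,i)=\End_{\cH_q(\Sigma_i)}(U^{\otimes i}).
\]
Here $U$ is any space with a totally ordered basis of size $m$, and $\cH_q(\Sigma_i)$ acts by the first formula in \eqref{eq:action}. We will take for $U$ the subspaces
\[
V_{>0}=\operatorname{span}\{v_i\mid i>0\},\qquad V_{\geq0}=\operatorname{span}\{v_i\mid i\geq0\},
\]
which have dimensions $\nhf$ and $\nhc$.

\subsection{Jucys--Murphy elements}
Set $L_1=T_0$ and $L_{i+1}=T_iL_iT_i$, and let $\cP$ be the subalgebra generated by $L_1,\dots,L_d$. We recall the standard properties of these elements \cite{AK94}, with their proofs.

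The element $L_j$ is a word in $T_0,\dots,T_{j-1}$, so it commutes with $T_i$ for $i>j$. The braid relations now show that $T_0$ commutes with $L_2$, and that $T_i$ commutes with $L_{i+2}=T_{i+1}T_iL_iT_iT_{i+1}$ for $i\geq 1$. By induction on $j$, the element $L_j$ commutes with $T_0,\dots,T_{j-2}$. In particular $\cP$ is commutative.

Fix $i\geq1$ and abbreviate $T=T_i$, $x=L_i$, $y=L_{i+1}$. From $y=TxT$ and $T\inv=T-\xi$ we get
\begin{equation}\label{eq:TL}
yT-Tx=\xi y=Ty-xT.
\end{equation}
So $T$ commutes with $x+y$. It also commutes with $xy$, because $Txy=TxTxT=yxT$. Therefore
\begin{equation}\label{eq:sym}
T_i\text{ commutes with every polynomial in }L_1,\dots,L_d\text{ that is symmetric in }L_i,L_{i+1}.
\end{equation}
By \eqref{eq:TL} and induction on degree, $\cP T_i+\cP=T_i\cP+\cP$. Hence $\cA\cP$ is a right ideal and $\cP\cA$ is a left ideal. Both contain $1$, so
\begin{equation}\label{eq:AP}
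\cH=\cA\cP=\cP\cA.
\end{equation}

\subsection{Intertwiners}\label{sec:int}
For $1\le i\le d-1$ put $\theta_i=L_iT_i-T_iL_i$, and let
\[
c(x,y)=(y-q^2x)(y-q^{-2}x)=(x-y)^2-\xi^2xy.
\]

\begin{lem}\label{lem:key}
For $1\le m\le j\le d$ and any polynomial $p$ in one variable,
\begin{equation}\label{eq:key}
p(L_j)\prod_{i=m}^{j-1}c(L_i,L_j)=(-1)^{j-m}\,\theta_{j-1}\cdots\theta_m\;p(L_m)\;\theta_m\cdots\theta_{j-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $T,x,y$ be as in \eqref{eq:TL}, and let $\theta=\theta_i=xT-Tx$. Since $T$ commutes with $x+y$ and $xy$,
\[
\theta x-y\theta=(x+y)Tx-Tx^2-xyT=0.
\]
Moreover $\theta$ commutes with $x+y$ and with $L_k$ for $k\neq i,i+1$. Thus moving $\theta_i$ past a polynomial in $L_1,\dots,L_d$ exchanges $L_i$ and $L_{i+1}$. Next, $\theta T=\xi xT+x-y$, so \eqref{eq:TL} gives
\[
\theta^2=y(\theta T)-(\theta T)x=\xi x(yT-Tx)-(x-y)^2=-c(x,y).
\]
Consequently, if $G_j$ denotes the left side of \eqref{eq:key}, then $\theta_jG_j\theta_j=-G_{j+1}$. As $G_m=p(L_m)$, the lemma follows by induction on $j$.
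\end{proof}

%=============================================
\section{The Isomorphism Theorem}
%=============================================
\subsection{The statement}
Let
\[
f^\B_d(Q,q)=\prod_{i=1-d}^{d-1}(Q^{-2}+q^{2i}).
\]

\begin{thm}[{\cite[Theorem~3.1.1]{LNX22}}]\label{thm:main}
Suppose that $f^\B_d(Q,q)\neq0$ in $K$. Then there is a $K$-algebra isomorphism
\[
S^\B_{Q,q}(n,d)\cong\bigoplus_{i=0}^dS^\A_q(\nhc,i)\otimes S^\A_q(\nhf,d-i).
\]
\end{thm}

\begin{exa}
Let $n=2$ and $d=1$, so that $z_0=T_0+Q$ and $z_1=T_0-Q\inv$. The spaces $Vz_0$ and $Vz_1$ are the lines through $v_{-1}+Qv_1$ and $v_{-1}-Q\inv v_1$. They span $V$ exactly when $Q^{-2}+1\neq0$, and then restriction to these lines identifies $S^\B_{Q,q}(2,1)$ with $K\oplus K$.
\end{exa}

\subsection{The elements $z_a$}
For $0\le a\le d$ define $z_a=u_ag_a\in\cP$, where
\[
u_a=\prod_{i=1}^a(L_i-Q\inv),\qquad
g_a=\prod_{j=a+1}^d\Big((L_j+Q)\prod_{i=1}^ac(L_i,L_j)\Big).
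\]
Empty products are $1$. Both $u_a$ and $g_a$ are symmetric in $L_1,\dots,L_a$ and in $L_{a+1},\dots,L_d$. By \eqref{eq:sym}, the elements $u_a$ and $z_a$ commute with $\cA_a$.

\begin{lem}\label{lem:absorb}
We have $\cH z_a=\cA z_a$ and $z_a\cH=z_a\cA$.
\end{lem}

\begin{proof}
Take $m=1$ and $p(x)=(x-Q\inv)(x+Q)$ in Lemma~\ref{lem:key}. Since $p(L_1)=0$,
\[
(L_j-Q\inv)(L_j+Q)\prod_{i<j}c(L_i,L_j)=0\qquad(1\le j\le d).
\]
The cases $j=1$ and $j=a+1$ give
\[
z_aL_1=-Qz_a\quad\tif a>0,\qquad\qquad z_aL_{a+1}=Q\inv z_a\quad\tif a<d.
\]
Every $L_j$ has the form $hL_1h'$ (if $j\le a$) or $hL_{a+1}h'$ (if $j>a$) with $h,h'\in\cA_a$. As $z_a$ commutes with $\cA_a$, the space $\cA_az_a=z_a\cA_a$ is therefore stable under right multiplication by every $L_j$. Hence it contains $z_a\cP=\cP z_a$. Now apply \eqref{eq:AP}.
\end{proof}

\subsection{The actions of $z_a$}
The hypothesis on the parameters enters only through the next lemma.

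\begin{lem}\label{lem:generate}
If $f^\B_d(Q,q)\ne0$, then $M=\sum_{a=0}^dMz_a\cA$ for every finite-dimensional $\cH$-module $M$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:absorb} the sum is an $\cH$-submodule. The quotient $X$ is killed by every $z_a$. Suppose that $X\neq0$. After extending scalars we may assume that $K$ is algebraically closed.

Since $u_0=1$, there is a largest $a$ such that $Y=Xu_a$ is nonzero. The space $Y$ is stable under $\cP$ and $\cA_a$, and hence under $\theta_i$ for $i\neq a$. By the quadratic relation for $T_0$ and by the maximality of $a$, respectively,
\[
Y(L_1+Q)=0\quad\tif a>0,\qquad\qquad Y(L_{a+1}-Q\inv)=Xu_{a+1}=0\quad\tif a<d.
\]
Choose a common eigenvector $w\in Y$ of the $L_j$, say $wL_j=\lambda_jw$. Given $j$, let $(m,\alpha)=(1,-Q)$ if $j\le a$, and let $(m,\alpha)=(a+1,Q\inv)$ if $j>a$. For $p(x)=x-\alpha$, the right side of \eqref{eq:key} kills $Y$, because $\theta_a$ does not occur in it. Applying the left side to $w$, we find that $\lambda_j=\alpha$, or $\lambda_j=q^{\pm2}\lambda_i$ for some $m\le i<j$. By induction on $j$,
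\[
\lambda_i\in\{-Qq^{2k}:|k|\le a-1\}\quad(i\le a),\qquad
\lambda_j\in\{Q\inv q^{2l}:|l|\le d-a-1\}\quad(j>a).
\]
So the linear factors of $g_a$ act on $w$ by scalars of the form
\[
\lambda_j+Q=Qq^{2l}\big(Q^{-2}+q^{-2l}\big),\qquad
\lambda_j-q^{\pm2}\lambda_i=Qq^{2l}\big(Q^{-2}+q^{2(k-l\pm1)}\big).
\]
These are nonzero, since $|l|\le d-1$ and $|k-l\pm1|\le(a-1)+(d-a-1)+1=d-1$. Thus $wg_a\neq0$, which contradicts $Yg_a=Xz_a=0$.
\end{proof}

Consider the $\cA_a$-submodule
\[
N_a=V_{>0}^{\otimes a}\otimes V_{\geq0}^{\otimes(d-a)}\subseteq V^{\otimes d}.
\]

\begin{lem}\label{lem:tensor}
We have $V^{\otimes d}z_a=N_az_a$.
\end{lem}

\begin{proof}
By \eqref{eq:action}, for each $t\ge0$ either $\mu s_t=\mu$ or $v_{\mu s_t}=v_\mu T_t^{\pm1}$. Every $\mu$ is a signed permutation of a tuple with nonnegative entries, so $V^{\otimes d}=V_{\geq0}^{\otimes d}\cH$. Since $V_{\ge0}^{\otimes d}$ is stable under $\cA$, Lemma~\ref{lem:absorb} gives
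\[
V^{\otimes d}z_a=V_{\geq0}^{\otimes d}\cH z_a=V_{\geq0}^{\otimes d}\cA z_a=V_{\geq0}^{\otimes d}z_a.
\]
It remains to see that $v_\mu z_a=0$ if $\mu_i=0$ for some $i\le a$. Moving this entry to the first position, we can write $v_\mu=v_\nu h$ with $\nu_1=0$ and $h\in\cA_a$. Then $v_\mu z_a=v_\nu z_ah=0$, because $v_\nu$ is killed by the factor $T_0-Q\inv$ of $z_a$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M=V^{\otimes d}$. Since $z_a$ commutes with $\cA_a$, there is an $\cA$-linear map
\[
\bigoplus_{a=0}^dN_a\otimes_{\cA_a}\cA\longrightarrow M,\qquad v\otimes h\longmapsto vz_ah\quad(v\in N_a).
\]
It is surjective by Lemmas~\ref{lem:generate} and~\ref{lem:tensor}. Its source has dimension
\begin{equation}\label{eq:count}
\sum_{a=0}^d\binom da\dim N_a=\sum_{a=0}^d\binom da\nhf^a\nhc^{d-a}=n^d=\dim M,
\end{equation}
so it is bijective. In particular $v\mapsto vz_a$ is an isomorphism of $\cA_a$-modules $N_a\to Mz_a$, and multiplication gives an isomorphism of $\cA$-modules
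\begin{equation}\label{eq:induced}
\bigoplus_{a=0}^dMz_a\otimes_{\cA_a}\cA\cong M.
\end{equation}

Every $\cH$-endomorphism of $M$ preserves each $Mz_a$, so restriction is an algebra homomorphism
\begin{equation}\label{eq:res}
\End_\cH(M)\longrightarrow\bigoplus_{a=0}^d\End_{\cA_a}(Mz_a)\cong\bigoplus_{a=0}^d\End_{\cA_a}(N_a).
\end{equation}
It is injective because the $Mz_a$ generate $M$. To prove that it is surjective, take $\cA_a$-endomorphisms of the spaces $Mz_a$ and extend them by \eqref{eq:induced} to an $\cA$-endomorphism $\phi$ of $M$. Let $v\in Mz_a$ and $h\in\cH$. By Lemma~\ref{lem:absorb} there is $h'\in\cA$ with $z_ah=z_ah'$. Then $h$ and $h'$ agree on $Mz_a$, which contains both $v$ and $\phi(v)$, and so
\[
\phi(vh)=\phi(vh')=\phi(v)h'=\phi(v)h.
\]
As these vectors $v$ generate $M$, the map $\phi$ is $\cH$-linear. Hence \eqref{eq:res} is an isomorphism.

Finally, $N_a$ is an outer tensor product of finite-dimensional modules over the two factors of $\cA_a$, so
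\[
\End_{\cA_a}(N_a)\cong\End_{\cH_q(\Sigma_a)}\big(V_{>0}^{\otimes a}\big)\otimes\End_{\cH_q(\Sigma_{d-a})}\big(V_{\geq0}^{\otimes(d-a)}\big)=S^\A_q(\nhf,a)\otimes S^\A_q(\nhc,d-a).
\]
Put $i=d-a$ and exchange the two factors.
\end{proof}

\subsection{Morita equivalence of Hecke algebras}
Applied to the regular module, the same argument yields the theorem of Dipper and James.

\begin{cor}[cf.\ \cite{DJ92}]
If $f^\B_d(Q,q)\neq0$, then
\[
\cH^\B_{Q,q}(d)\cong\bigoplus_{a=0}^d\Mat_{\binom da}\big(\cH_q(\Sigma_a)\otimes\cH_q(\Sigma_{d-a})\big).
\]
\end{cor}

\begin{proof}
To prove that \eqref{eq:res} is an isomorphism we used only that the $N_a$ are $\cA_a$-submodules of $M$ with $Mz_a=N_az_a$ and $\sum_a\binom da\dim N_a=\dim M$. These conditions hold for $M=\cH$ and $N_a=\cA$, by Lemma~\ref{lem:absorb} and the equality $\sum_a\binom da\,d!=2^dd!$. Hence $\cH\cong\End_\cH(\cH)\cong\bigoplus_a\End_{\cA_a}(\cA)$, and $\cA$ is free of rank $\binom da$ over $\cA_a$.
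\end{proof}

\begin{rmk}
One might try to sort the eigenvalues of each $L_j$ into the two families $\{-Qq^{2k}\}_{|k|<d}$ and $\{Q\inv q^{2l}\}_{|l|<d}$ and use spectral projections in place of the $z_a$. However, $f^\B_d(Q,q)\neq0$ does not make these families disjoint, as the case $d=2$, $Q^{-2}=-q^4$ with $q$ generic shows. Lemma~\ref{lem:generate} avoids a stronger hypothesis because it compares only a block of length $a$ with a block of length $d-a$.
\end{rmk}

\end{document}
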